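\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[The Exact Number of Atoms in the Binary Moment Problem]{The Exact Number of Atoms in the Odd-Degree \\ and Projective Binary Moment Problems}
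\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta_{ij}$ $(i+j\le m)$ be the moments of a positive measure on $\R^2$. The \emph{Carath\'eodory number} $N(m)$ is the least number of atoms that suffices to reproduce every such sequence. Let $b(n)$ be the largest finite number of real zeros of a nonnegative ternary form of degree $2n$. We prove that $N(2n+1)=b(n)+2n+1$ for all $n\ge 1$ with $n\ne 2$, and that $N(5)=10$. In particular, the worst cases of the problems of degrees $5$, $7$ and $9$ require exactly $10$, $17$ and $28$ atoms. We also prove that on the projective plane the Carath\'eodory number in degree $2n\ge 8$ is exactly $b(n)$. For instance, every sum of eighth powers of real ternary linear forms is a sum of $19$ such powers, and $19$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many atoms a representing measure may need, for the moment problem on $\R^2$ in every odd degree $2n+1$, and for the moment problem on the projective plane in every even degree $2n\ge 8$. The argument has three parts:

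\medskip
\noindent (i) we split the data into a singular part, carried by the zeros of a nonnegative polynomial of degree $2n$, and a remainder, which is a measure on a circle in odd degree and a point mass in even degree;

\medskip
\noindent (ii) we remove the one surplus atom that this splitting produces, by shrinking the circle or by letting the point travel over the projective plane; and

\medskip
\noindent (iii) we show that the resulting counts are attained, in odd degree by forcing $2n+1$ atoms towards infinity.

\medskip
The plan in (i) and (ii) comes from Curto and Yoo \cite{CY}. They subtract from a nonsingular quartic moment sequence the largest admissible point mass, solve the remaining singular problem on a conic, and then show that the seventh atom which this may produce can be avoided. Their last step is a computation special to degree four. We replace it by deformation arguments that do not depend on the degree.

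We first fix notation. Points of $\R^2$ are written $z=x+iy$, and measures are positive. Let $\cP_m$ be the space of real polynomials in $x,y$ of degree at most $m$, and $\cH_m$ the subspace of forms of degree $m$. We identify a sequence $(\beta_{ij})_{i+j\le m}$ with its Riesz functional $L\in\cP_m^*$, given by $L(x^iy^j)=\beta_{ij}$. Let $\cC_m$ be the cone of functionals that have a representing measure on $\R^2$. Each of them has a finitely atomic one \cite{BT}. We write $N(L)$ for the least possible number of atoms, and
\[
N(m):=\max_{L\in\cC_m}N(L).
\]
Equivalently, $N(m)$ is the number of nodes that a cubature formula of degree $m$ with positive weights may require. By duality, $L$ lies in the closure of $\cC_m$ if and only if $L(p)\ge0$ for all nonnegative $p\in\cP_m$, and in $\inte\cC_m$ if and only if this inequality is strict whenever $p\neq0$. A nonnegative element of $\cP_{2n+1}$ belongs to $\cP_{2n}$.

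For the projective problem, let $\cF_{2n}$ be the space of real ternary forms of degree $2n$, viewed as functions on $\RP=S^2/\pm1$. Let $\cQ_{2n}\subset\cF_{2n}^*$ be the closed convex cone generated by the point evaluations $\ev_a$. Define $W(L)$ and $W(2n)$ like $N(L)$ and $N(m)$, using measures on $\RP$. Under the apolarity pairing, $\cQ_{2n}$ is the cone of sums of $2n$-th powers of linear forms, and $W(L)$ is the \emph{width} studied by Reznick \cite{Re}.

It is known that $N(3)=4$ \cite{Ki} and $N(4)=6$ (see \cite{CY}). In higher odd degree, the best upper bounds we know of are due to Riener and Schweighofer.

\begin{theorem}[\cite{RS}]\label{thm:RS}
Let $L\in\cC_{2n+1}$.
\begin{enumerate}
\item If $L$ has a representing measure supported in an algebraic curve of degree $k$, then $N(L)\le (n+1)k$.
\item In general, $N(L)\le \frac32n(n+1)+1$.
\end{enumerate}
\end{theorem}

In degrees $5$, $7$ and $9$ this gives $10$, $19$ and $31$. The lower bounds obtained from parameter counts, from M\"oller's theorem \cite{Mo}, and from zeros of nonnegative polynomials \cite{dDS,dDK} reach $7$, $12$ and $19$. The quintic case was also studied in \cite{EHIZ}, using measures with at most eight atoms; Example \ref{ex:quintic} shows that on an open set of data no such measure exists. In the projective case, $W(2)=3$, $W(4)=6$ and $W(6)=11$ \cite{Re,Ku}, and di Dio and Schm\"udgen \cite{dDS} proved that $W(2n)\le\frac32n(n-1)+2$ for $n\ge5$.

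The general upper bounds rest on counting zeros. Write $Z(p)$ for the real zero set of $p$, put $b(0):=0$, and for $n\geq 1$ let
\[
b(n):=\max\{\operatorname{card}Z(p):\ p\in\cF_{2n},\ p\ge0,\ Z(p)\subset\RP\text{ is finite}\}.
\]
This is the constant $B_{3,2n}$ of Choi, Lam and Reznick. Multiplication by a positive definite quadratic form shows that $b$ is nondecreasing.

\begin{theorem}[\cite{Pe,CLR,BDIM}]\label{thm:b}
For $n\ge1$ one has $b(n)\le\frac32n(n-1)+1$. Moreover, $b(1)=1$, $b(2)=4$, $b(3)=10$ and $b(4)=19$.
\end{theorem}

\section{Statement of the Main Results}

\begin{theorem}\label{thm:odd}
For every $n\ge1$ with $n\ne2$,
\[
N(2n+1)=b(n)+2n+1,
\]
while $N(5)=10$. In each degree the maximum is attained on a nonempty open subset of $\cC_{2n+1}$. In particular,
\[
N(5)=10,\qquad N(7)=17,\qquad N(9)=28.
\]
\end{theorem}

\begin{theorem}\label{thm:even}
For every $n\ge4$ one has $W(2n)=b(n)$. In particular, $W(8)=19$.
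\end{theorem}

The formulas do not require knowing $b(n)$: they show that finding these Carath\'eodory numbers is the same problem as finding $b(n)$. Combined with Theorem \ref{thm:b}, the first one lowers the bound of Theorem \ref{thm:RS}(2) by $n-1$ for every $n\ge3$. The values of $W(2)$, $W(4)$ and $W(6)$ show that the hypothesis $n\ge4$ in the second is necessary.

Convolution with a narrow Gaussian changes moments only slightly. Hence the extreme cases of Theorem \ref{thm:odd} include smooth positive weight functions. We do not determine $N(2n)$ exactly; Remark \ref{rem:affine} explains how it differs from $W(2n)$.

\section{Zeros and Curves}

We begin with two counting results. Call a polynomial \emph{elliptic} if its leading form vanishes in $\R^2$ only at the origin. An elliptic polynomial has even degree and a compact zero set, and its factors are elliptic. The first lemma is classical.

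\begin{lemma}\label{lem:zeros}
Let $p\neq 0$ be a nonnegative ternary form of degree $2n$.
\begin{enumerate}
\item There is a squarefree factor $f$ of $p$, of degree $k\le n$, such that $Z(p)\setminus Z(f)$ has at most $b(n-k)$ points, and $k=0$ if and only if $Z(p)$ is finite.
\item If $Z(p)$ is finite, then the evaluations at its points are linearly independent on the forms of any given degree $j\ge 2n-2$.
\end{enumerate}
The same holds for a nonnegative polynomial of degree $2n$ on $\R^2$, with $\cP_j$ in (2).
\end{lemma}

\begin{proof}
(1) An irreducible factor of $p$ with infinitely many real zeros changes sign at a point where no other factor vanishes, so its multiplicity is even. Let $f$ be the product of the distinct factors of this kind. Dividing $p$ by their full powers leaves a nonnegative form of degree at most $2(n-k)$ with finitely many zeros.

(2) Let $C$ be the reduced complex curve defined by $p$, of degree $d\le2n$. Its real points are isolated in the real locus, hence singular. Let $\pi\colon\widetilde C\to C$ be the normalization, $\mathfrak c\subset\cO_C$ the conductor, and $\mathcal A\subset\cO_{\mathbb P^2}$ the preimage of $\mathfrak c$. Then $\mathcal A$ defines a finite scheme that contains every singular point, and $\pi_*\omega_{\widetilde C}\cong\mathfrak c(d-3)$. For $j\ge d-2$, Serre duality gives
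\[
H^1(C,\mathfrak c(j))=H^1\bigl(\widetilde C,\omega_{\widetilde C}\otimes\pi^*\cO(j-d+3)\bigr)=0,
\]
since the twist has positive degree on each component. The exact sequence $0\to\cO(j-d)\to\mathcal A(j)\to\mathfrak c(j)\to0$ yields $H^1(\mathcal A(j))=0$. Thus complex forms of degree $j$ take arbitrary values at the singular points. Now take real parts.

The affine statements follow by homogenization, since a nonzero leading form has only finitely many zeros at infinity.
\end{proof}

Bounds of the next kind appear in \cite{dDK,BBS}. We give a proof because we need reducible and singular curves.

\begin{lemma}\label{lem:curve}
Let $f$ be squarefree of degree $k\ge1$. Assume either that $f$ is a ternary form, $m$ is even and $V=\cF_m$, or that $f$ is an elliptic polynomial and $V=\cP_m$. Then every finite measure on $Z(f)$ agrees on $V$ with a measure on $Z(f)$ that has at most $mk/2+1$ atoms.
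\end{lemma}

\begin{proof}
We use induction on $k$, and note that $mk$ is even. We may assume that the compact set $X:=Z(f)$ is nonempty. The cone $\cK\subset V^*$ generated by the evaluations at points of $X$ is closed and contains no line. Given $L\in\cK$, fix $a\in X$ and take $t$ maximal such that $L':=L-t\ev_a\in\cK$. Then $L'$ is not in the relative interior of $\cK$. So there is $g\in V$, nonnegative and not identically zero on $X$, with $L'(g)=0$. Thus $L'$ is represented on $X\cap Z(g)$.

Write $f=f_1f_2$ and $g=f_1g_1$, where $f_1=\gcd(f,g)$, and let $k_i=\deg f_i$. Then $k_2\ge1$, and $g_1$ is coprime to $f_2$. At a zero of $g$ in $X\setminus Z(f_1)$, the curves $g_1=0$ and $f_2=0$ meet with multiplicity at least two; otherwise they would be smooth and transversal there, and $g$ would change sign on $X$. By B\'ezout's Theorem there are at most $(m-k_1)k_2/2$ such zeros. If $k_1=0$ we are done. If $k_1\geq 1$, apply the induction hypothesis to the part of the measure on $Z(f_1)$. Including $a$, the number of atoms is then at most
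\[
1+\frac{(m-k_1)k_2}{2}+\frac{mk_1}{2}+1\le\frac{mk}{2}+\frac32,
\]
and it is an integer.
\end{proof}

\section{A New Tool: Reduction to a Circle}

Fix $n\ge1$ and $L\in\cP_{2n+1}^*$. For $R>0$, let $D_R$ be the open disk of radius $R$ about the origin and $S_R$ its boundary. Put
\[
q_R:=1-|z|^2/R^2,\qquad L_R(g):=L(q_Rg)\quad(g\in\cP_{2n-1}).
\]
The point of this definition is that mass on $S_R$ does not contribute to $L_R$.

Suppose that $\nu$ represents $L_R$ and has compact support in $D_R$. Then the functional $g\mapsto L(g)-\int g\,q_R^{-1}d\nu$ vanishes on $q_R\cP_{2n-1}$, so it depends only on the trigonometric polynomial $\theta\mapsto g(Re^{i\theta})$. It therefore defines a functional $T_{R,\nu}$ on real trigonometric polynomials of degree at most $2n+1$. Each of these is the restriction of $F+G$ to $S_1$ for unique $F\in\cH_{2n}$ and $G\in\cH_{2n+1}$, and
\begin{equation}\label{eq:T}
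R^{2n}\,T_{R,\nu}(F+G)=L\Bigl(F+\frac GR\Bigr)-\int\Bigl(F+\frac GR\Bigr)q_R^{-1}\,d\nu .
\end{equation}
We call $T_{R,\nu}$ \emph{strictly positive} if it is positive on every nonzero nonnegative trigonometric polynomial of degree at most $2n+1$. This is an open condition. When it holds, $T_{R,\nu}$ has a representing measure on the circle, by the Carath\'eodory--Toeplitz Theorem. Placing that measure on $S_R$ and adding $q_R^{-1}\nu$ gives a representing measure for $L$.

\begin{proposition}\label{prop:split}
Let $L\in\inte\cC_{2n+1}$. There are $R>0$ and a nonnegative elliptic polynomial $p$ of degree $2n$, with $Z(p)\subset D_R$, such that $L$ has a representing measure supported in $Z(p)\cup S_R$.
\end{proposition}

The proof uses the following lemma. Its case $\cG=\{0\}$ is essentially the optimization argument of \cite{RS}; we need an additional constraint and uniform bounds.

\begin{lemma}\label{lem:min}
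Let $h\in\cH_{2n}$ be positive definite, and let $\cG$ be either $\{0\}$ or the cone of nonnegative forms in $\cH_{2n}$. Let $\cK\subset\inte\cC_{2n}$ be compact. There is a constant $c$ such that for every $Q\in\cK$ there are a measure $\nu$ and a nonnegative $p\in\cP_{2n}$ with these properties:
\begin{enumerate}
\item $\int g\,d\nu=Q(g)$ for $g\in\cP_{2n-1}$, and $\int g\,d\nu\le Q(g)$ for $g\in\cG$;
\item the part of $p$ of degree $2n$ lies in $h+\cG$, and $\supp\nu\subset Z(p)$;
\item the coefficients of $p$ are bounded by $c$, and $Z(p)\subset D_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in\cP_{2n}^*$, let $\psi(Q)\in[0,\infty]$ be the infimum of $\int h\,d\nu$ over all measures $\nu$ satisfying (1), the zero measure included. The function $\psi$ is convex, positively homogeneous, and finite on $\cC_{2n}$.

A finite infimum is attained. Indeed, a minimizing sequence has bounded mass and bounded moments of degree $2n$. It thus has a weakly convergent subsequence, along which the moments of lower degree converge, and integrals of nonnegative forms can only drop in the limit.

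For $Q\in\cK$, let $-g$, with $g\in\cP_{2n}$, be a subgradient of $\psi$ at $Q$. These subgradients are uniformly bounded, because $\psi$ is Lipschitz near $\cK$. By homogeneity,
\[
\psi(Q)=-Q(g),\qquad \psi(Q')\ge-Q'(g)\quad\text{for all }Q'.
\]
Put $p:=h+g$. Taking $Q'=\ev_z$, for which the point mass at $z$ satisfies (1), we get $p(z)\ge0$. If $Q'$ vanishes on $\cP_{2n-1}$ and is nonnegative on $\cG$, then $\psi(Q')=0$, and so $Q'(g)\ge0$. By the bipolar theorem, the part $g_{2n}$ of $g$ of degree $2n$ lies in $\cG$. For a minimizing measure $\nu$ we obtain
\[
\int p\,d\nu=\int g\,d\nu-Q(g)=\int g_{2n}\,d\nu-Q(g_{2n})\le0,
\]
so $\supp\nu\subset Z(p)$. Finally, the zeros of $p$ are uniformly bounded, since its coefficients are, and its leading form is at least $h$.
\end{proof}

Restriction maps $\cC_{2n}$ onto $\cC_{2n-1}$, and hence maps interior onto interior. So the lemma with $\cG=\{0\}$ applies to any functional in $\inte\cC_{2n-1}$, and it applies with a single constant $c$ to all functionals close enough to a given one.

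\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $\sigma$ denote the mean value over $S_1$. Define $Q_R\in\cP_{2n}^*$ to be $L_R$ on $\cP_{2n-1}$ and $L-\varepsilon\sigma$ on $\cH_{2n}$. The restriction of $L$ to $\cP_{2n}$ lies in $\inte\cC_{2n}$. Hence, for a fixed small $\varepsilon>0$, the functionals $Q_R$ converge to a point of $\inte\cC_{2n}$ as $R\to\infty$.

Apply Lemma \ref{lem:min} with $h=|z|^{2n}$ and with $\cG$ the cone of nonnegative forms. For large $R$ we obtain $\nu_R$ and $p_R$ such that $\nu_R$ represents $L_R$, has bounded mass, and is supported in $Z(p_R)\subset D_c$, with $c$ independent of $R$.

Let $F+G$ be nonnegative on $S_1$ and nonzero, normalized so that $\sigma(F+G)=\sigma(F)=1$. Replacing $z$ by $-z$ shows that $|G|\le F$ on $S_1$. Thus $F\in\cG$, and $F$ and $G$ range over bounded sets. By \eqref{eq:T} and Lemma \ref{lem:min}(1),
\[
R^{2n}\,T_{R,\nu_R}(F+G)=L(F)-\int F\,d\nu_R+O(1/R)\ge\varepsilon+O(1/R),
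\]
uniformly in $F$ and $G$. Therefore $T_{R,\nu_R}$ is strictly positive for large $R$, and we take $p=p_R$.
\end{proof}

\section{Proof of the Main Result in Odd Degree}

We start with the lower bound. It uses a quantitative version of the known fact that a binary form of degree $m$ with $m$ distinct real roots has real rank $m$ (see \cite{Bl}).

\begin{proposition}\label{prop:lower}
Let $n\ge1$ and $m=2n+1$. Put $s=b(n)$ if $n\ne2$, and $s=5$ if $n=2$. Then $N(L)\ge s+m$ on a nonempty open subset of $\cC_m$.
\end{proposition}

\begin{proof}
We first choose a nonnegative elliptic polynomial $p_0$ of degree $2n$ and a probability measure $\mu_0$ on $Z(p_0)$, such that every measure agreeing with $\mu_0$ on $\cP_{2n}$ has at least $s$ points in its support. If $n\ne2$, take a nonnegative form with exactly $b(n)$ zeros, dehomogenize it along a line missing them, and give each zero equal mass. Lemma \ref{lem:zeros}(2) shows that $\mu_0$ is determined by its moments on $\cP_{2n}$. If $n=2$, take $p_0=(|z|^2-1)^2$ and normalized arc length on $S_1$, whose moment matrix $\mathcal M(2)$ has rank $5$.

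Let $K$ be the maximum of $|z|^m$ on $Z(p_0)$, and fix $M>2^{m-1}K$. Extend functionals complex-linearly, and let $L_0\in\cP_m^*$ agree with $\mu_0$ on $\cP_{2n}$ and satisfy
\[
L_0(z^m)=L_0(\bar z^m)=M,\qquad L_0(z^{m-i}\bar z^{\,i})=0\quad(1\le i\le m-1).
\]
Then $L_0$ lies in the closure of $\cC_m$, so each of its neighborhoods meets $\inte\cC_m$. It suffices to show that $L_0$ is not a limit of functionals $L_j\in\cC_m$ with $N(L_j)\le s+m-1$.

Suppose that it is. Passing to a subsequence, we may assume that the number of atoms is constant, that the weights converge, and that each atom either converges or tends to infinity. Let $\rho_j$ be the part of the measure formed by the escaping atoms. Since $L_j(p_0)\to0$ and $p_0$ is elliptic, $\int|z|^{2n}d\rho_j\to0$. So all moments of $\rho_j$ of degree at most $2n$ tend to zero, and the remaining part converges to a probability measure $\mu'$ that agrees with $\mu_0$ on $\cP_{2n}$. This measure is supported in $Z(p_0)$ and has at least $s$ atoms. Hence $\rho_j$ has at most $m-1$ atoms.

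A point $\zeta\ne0$ is a zero of $z-(\zeta/\bar\zeta)\bar z$. Therefore $\rho_j$ annihilates a polynomial $z\prod_{l=1}^{m-1}(z-\omega_l\bar z)$ with all $|\omega_l|=1$. Expanding the product gives
\[
\Bigl|\int z^m\,d\rho_j\Bigr|\le(2^{m-1}-1)\max_{1\le i\le m-1}\Bigl|\int z^{m-i}\bar z^{\,i}\,d\rho_j\Bigr|.
\]
In degree $m$ the moments of $\rho_j$ converge to those of $L_0$ minus those of $\mu'$, and the latter are bounded by $K$. In the limit, $M-K\le(2^{m-1}-1)K$, contrary to the choice of $M$.
\end{proof}

\begin{example}\label{ex:quintic}
Consider the complex quintic moments $\gamma_{ij}=L(\bar z^iz^j)$ with
\[
\gamma_{00}=\gamma_{11}=1,\qquad\gamma_{22}=1+\varepsilon,\qquad\gamma_{05}=\gamma_{50}=17,
\]
and all others zero. For $p\in\cP_4$ with quartic part $p_4$, we have $L(p)=\sigma(p)+\varepsilon\sigma(p_4)$. If $\varepsilon>0$, this is positive for every nonzero $p\ge0$, so $L\in\inte\cC_5$. At $\varepsilon=0$ we recover the functional $L_0$ above, with $K=1$ and $M=17$. Thus for all small $\varepsilon>0$ this sequence, and every sequence close to it, requires ten atoms.
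\end{example}

For the upper bound we must compare curves with isolated zeros. The growth estimate that this requires is itself a consequence of the lower bound.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item For $0\le j\le n$ one has $b(n)-b(j)\ge n^2-j^2$.
\item For $n\ge4$ one has $b(n)\ge n^2+3$, and for even $n\geq 4$ one has $b(n)\ge n^2+\frac n2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We prove $b(n+1)\ge b(n)+2n+1$ by induction. The cases $n=0,1$ are in Theorem \ref{thm:b}, so let $n\ge2$. By Proposition \ref{prop:lower} there is $L\in\inte\cC_{2n+1}$ with $N(L)\ge b(n)+2n+1$. By Lemma \ref{lem:min} in degree $2n+2$, $L$ is represented on the zeros of a nonnegative elliptic polynomial $p$ of degree $2n+2$. If $Z(p)$ is finite, then $N(L)\le b(n+1)$, as required.

Otherwise, Lemmas \ref{lem:zeros} and \ref{lem:curve} give an even $k$, with $2\le k\le n+1$, such that
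\[
N(L)\le\tfrac12(2n+1)k+1+b(n+1-k).
\]
By the induction hypothesis, $b(n)-b(n+1-k)\ge(k-1)(2n+1-k)$. Hence
\[
b(n)+2n+1-N(L)\ge\tfrac12k(2n+3-2k)-1.
\]
The right side equals $2n-2$ if $k=2$, and is at least $1$ if $k\ge4$. In both cases this contradicts the choice of $L$.

(2) Put $e(n):=b(n)-n^2$. By (1), $e$ is nondecreasing, and $e(3)=1$, $e(4)=3$. This gives the first claim.

Next, $e(2j)\ge4e(j)$. To see this (cf.\ \cite{CLR}), take a nonnegative form of degree $2j$ with $b(j)$ zeros, choose coordinates in which all zeros have positive entries, and replace each variable by its square. The new form has $4b(j)$ zeros.

The second claim now holds for $n=4$ and $n=6$. For $n=2j$ with $j\ge4$, induction gives $e(j)\ge e(2\lfloor j/2\rfloor)\ge(j+1)/2$, and so $e(n)\ge j+1$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $n\ge1$ with $n\ne2$. Suppose that $L\in\cC_{2n+1}$ has a representing measure supported in $Z(p)\cup S_R$, where $p\ne0$ is nonnegative. Then $N(L)\le b(n)+2n+1$ in each of the following cases:
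\begin{enumerate}
\item $\deg p\le2n-2$;
\item $p$ is elliptic of degree $2n$, and $Z(p)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ and $k$ be as in Lemma \ref{lem:zeros}.

(1) Here $0\le k\le n-1$. Applying Theorem \ref{thm:RS}(1) on $Z(f)$ and on $S_R$ gives
\[
N(L)\le(n+1)k+b(n-1-k)+2n+2.
\]
This suffices, because Lemma \ref{lem:growth} yields
\[
b(n)-b(n-1-k)\ge(k+1)(2n-1-k)\ge(k+1)n\ge(n+1)k+1.
\]

(2) Here $k$ is even and $2\le k\le n$. Lemma \ref{lem:curve}, applied to the squarefree part of $fq_R$, gives
\[
N(L)\le\tfrac12(2n+1)(k+2)+1+b(n-k).
\]
So we need $b(n)-b(n-k)\ge\frac12(2n+1)k+1$. If $k\le n-1$, this follows from Lemma \ref{lem:growth}(1), since
\[
k(2n-k)-\tfrac12(2n+1)k=\tfrac12k(2n-1-2k)\ge1.
\]
If $k=n$, then $n$ is even and at least $4$, and the inequality is Lemma \ref{lem:growth}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
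Proposition \ref{prop:lower} gives the lower bounds, and Theorem \ref{thm:RS}(2) gives $N(5)\le10$. Let $n\ne2$, and suppose that some $L\in\cC_{2n+1}$ satisfies
\begin{equation}\label{eq:contra}
N(L)\ge b(n)+2n+2.
\end{equation}

If $L$ is a boundary point, it is represented on the zeros of a nonzero nonnegative polynomial of degree at most $2n$. For some $0\le k\le n$ we then have $N(L)\le(n+1)k+b(n-k)$, by Lemma \ref{lem:zeros} and Theorem \ref{thm:RS}(1). Since $b(n)-b(n-k)\ge k(2n-k)\ge nk$, this gives $N(L)\le b(n)+n$, contrary to \eqref{eq:contra}. Hence $L\in\inte\cC_{2n+1}$.

Let $R_0$ be the radius and $h$ the leading form of the polynomial provided by Proposition \ref{prop:split}. Call $R\in(0,R_0]$ \emph{admissible} if there are a representing measure $\mu$ for $L$, supported in $\overline{D_R}$, and a nonzero nonnegative $p\in\cP_{2n}$, whose part of degree $2n$ is a nonnegative multiple of $h$, such that
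\[
\int p\,q_R\,d\mu=0.
\]
This equation says that $\supp\mu\subset Z(p)\cup S_R$. The radius $R_0$ is admissible, and every admissible $R$ satisfies $R^2\ge L(|z|^2)/L(1)>0$. The set of admissible radii is closed: normalize $p$ to have norm one, and use weak compactness of measures of fixed mass on $\overline{D_{R_0}}$. So there is a least admissible radius $R_*$. Let $\mu$ and $p$ correspond to it.

\medskip
\noindent\emph{The structure of $\mu$.} By \eqref{eq:contra} and Lemma \ref{lem:count}, $p$ has degree $2n$ and finitely many zeros. We scale $p$ so that its leading form is $h$. Write $\mu=\mu_1+\mu_2$, with $\mu_1$ carried by $D_{R_*}$ and $\mu_2$ by $S_{R_*}$. Then $\nu_*:=q_{R_*}\mu_1$ represents $L_{R_*}$, and $\mu_2$ represents $T_*:=T_{R_*,\nu_*}$.

The measure $\mu_1$ has at most $b(n)$ atoms, and $\mu_2$ can be replaced by a measure with at most $2n+2$ atoms. If $T_*$ is not strictly positive, then $\mu_2$ is carried by the zeros of a nonzero nonnegative trigonometric polynomial of degree at most $2n+1$, and so has at most $2n+1$ atoms. Thus \eqref{eq:contra} forces
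\begin{equation}\label{eq:full}
Z(p)=\supp\nu_*\subset D_{R_*},\qquad\operatorname{card}Z(p)=b(n),\qquad T_*\text{ is strictly positive}.
\end{equation}
Moreover, $L_{R_*}\in\inte\cC_{2n-1}$. Otherwise a nonzero nonnegative polynomial of degree at most $2n-2$ would vanish on $\supp\mu_1$, and Lemma \ref{lem:count}(1) would contradict \eqref{eq:contra}.

\medskip
\noindent\emph{Shrinking the circle.} Let $R_j$ increase strictly to $R_*$, so that $L_{R_j}\to L_{R_*}$. For large $j$, Lemma \ref{lem:min} with $\cG=\{0\}$ gives a nonnegative polynomial $p_j$ with leading form $h$, and a measure $\nu_j$ on $Z(p_j)$ that represents $L_{R_j}$. The coefficients and the zeros of the $p_j$ are uniformly bounded. Along a subsequence, $p_j\to\tilde p$ and $\nu_j\to\nu$ weakly. Here $\tilde p\ge0$ has leading form $h$, the measure $\nu$ represents $L_{R_*}$, and $\int\tilde p\,d\nu=0$.

Since $p-\tilde p\in\cP_{2n-1}$, it has the same integral against $\nu$ and $\nu_*$. That is,
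\[
\int p\,d\nu=-\int\tilde p\,d\nu_*,
\]
so both integrals vanish. It follows that $\nu$ is supported in $Z(p)$, and hence $\nu=\nu_*$ by Lemma \ref{lem:zeros}(2). It also follows that $Z(p)\subset Z(\tilde p)$. By \eqref{eq:contra} and Lemma \ref{lem:count}(2), the set $Z(\tilde p)$ is finite, so it has at most $b(n)$ points. By \eqref{eq:full}, $Z(\tilde p)=Z(p)\subset D_{R_*}$.

The zeros of the $p_j$ are bounded and can accumulate only in $Z(\tilde p)$. So there is $r<R_*$ with $Z(p_j)\subset D_r$ for all large $j$. Formula \eqref{eq:T} now shows that $T_{R_j,\nu_j}\to T_*$, and therefore $T_{R_j,\nu_j}$ is strictly positive for large $j$. Then $L$ is represented by $q_{R_j}^{-1}\nu_j$ plus a measure on $S_{R_j}$. This makes $R_j<R_*$ admissible, a contradiction.
\end{proof}

\section{Proof of the Main Result in Even Degree}

Here we subtract a single point mass, as in \cite{CY}; for general moment cones this step appears in \cite{dDS}. The surplus atom is removed by the fact that continuous multivalued maps of $\RP$ with a constant finite number of values have fixed points (cf.\ \cite{GG}). We include the short argument.

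\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $n\ge4$ and $b:=b(n)$. Suppose that $L\in\cQ_{2n}$ vanishes on a nonzero nonnegative form $p$. There are two cases.

\begin{enumerate}
\item[(a)] If $Z(p)$ is finite, then $L$ has a unique representing measure, by Lemma \ref{lem:zeros}(2), and it has at most $b$ atoms.
\item[(b)] If $Z(p)$ is infinite, then $W(L)\le b-1$.
\end{enumerate}
To prove (b), note that Lemmas \ref{lem:zeros} and \ref{lem:curve} give $W(L)\le nk+1+b(n-k)$ for some $1\le k\le n$. By Lemma \ref{lem:growth}, $b-b(n-k)\ge nk+3$. Indeed, for $k<n$ we have $k(2n-k)=nk+k(n-k)\ge nk+3$, and for $k=n$ we have $b\ge n^2+3$.

Applying (a) to the sum of the evaluations at the zeros of a form with exactly $b$ zeros shows that $W(2n)\ge b$. Together, (a) and (b) show that $W(L)\le b$ on the boundary of $\cQ_{2n}$.

Suppose now that an interior point $L$ has $W(L)>b$. The set of nonnegative forms $p$ with $L(p)=1$ is compact. Hence
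\[
\lambda(a):=\max\{p(a):\ p\in\cF_{2n},\ p\ge0,\ L(p)=1\}
\]
is a positive continuous function of $a\in S^2$. Put $L^a:=L-\lambda(a)^{-1}\ev_a$. This functional is nonnegative on nonnegative forms, so it lies in $\cQ_{2n}$. It vanishes on any form $p_a$ attaining the maximum.

Since $W(L^a)\ge W(L)-1\ge b$, case (b) is excluded. By (a), $L^a$ has a unique representing measure $\mu_a$, and $\mu_a$ has exactly $b$ atoms. Since $p_a(a)>0$, none of them is the point $[a]\in\RP$.

Uniqueness and weak compactness imply that $a\mapsto\mu_a$ is weakly continuous. Take small disjoint neighborhoods of the atoms of $\mu_{a_0}$. For $a$ near $a_0$, each of them has positive $\mu_a$-measure, and so contains exactly one atom of $\mu_a$. Thus
\[
\{(a,c)\in S^2\times\RP:\ c\in\supp\mu_a\}
\]
is a $b$-sheeted covering of $S^2$. As $S^2$ is simply connected, the covering has a continuous section, and the resulting map $S^2\to\RP$ lifts to a continuous map $u\colon S^2\to S^2$. We have $u(a)\ne\pm a$ for all $a$. Then $a\mapsto a\times u(a)$ is a continuous tangent vector field on $S^2$ without zeros, which is impossible.
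\end{proof}

\begin{remark}\label{rem:affine}
Identify $\cP_{2n}$ with $\cF_{2n}$, and let $n\ge4$. Then $N(L)\le b(n)$ for almost every $L\in\cC_{2n}$. Indeed, let $E\subset\cQ_{2n}$ be the semialgebraic set of functionals that have no representing measure in $\R^2$ with at most $b(n)$ atoms. For each $L\in\cQ_{2n}$, almost every element of $GL_3(\R)$ moves the atoms of a minimal measure off the line at infinity, and so moves $L$ out of $E$. By Fubini's Theorem, $E$ is a null set.

Exceptions do occur, because $N(2n)\ge n(n+1)$; in particular, $N(8)\ge20>W(8)$. To see this, take $n$ lines in general position. On the $i$-th line choose an affine coordinate $t$ and a set $A_i$ of $n$ points that includes its intersections with the other lines. Let $L_i(g)$ be $\sum_{a\in A_i}g(a)$ plus the coefficient of $t^{2n}$ in the restriction of $g$ to that line. Its Hankel matrix is positive definite, so $L:=\sum_iL_i\in\cC_{2n}$. Every representing measure $\mu$ for $L$ is supported in the union of the lines.

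Let $P_i:=\prod_{a\in A_i}(t-a)$. For $0\le k\le n$, the polynomial $P_it^k$ extends to an element of $\cP_{2n}$ that vanishes on the other lines. Hence the signed measure $P_i\mu$ on the $i$-th line annihilates $1,t,\dots,t^{n-1}$ but not $t^n$. So its support contains at least $n+1$ points outside $A_i$, and these sets of points are disjoint for different $i$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBS} L. Baldi, G. Blekherman and R. Sinn, \emph{Nonnegative polynomials and moment problems on algebraic curves}, arXiv:2407.06017.

\bibitem{BT} C. Bayer and J. Teichmann, \emph{The proof of Tchakaloff's theorem}, Proc. Amer. Math. Soc. 134 (2006), 3035--3040.

\bibitem{Bl} G. Blekherman, \emph{Typical real ranks of binary forms}, Found. Comput. Math. 15 (2015), 793--798.

\bibitem{BDIM} E. Brugall\'e, A. Degtyarev, I. Itenberg and F. Mangolte, \emph{Real algebraic curves with large finite number of real points}, Eur. J. Math. 5 (2019); arXiv:1807.03992.

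\bibitem{CLR} M.-D. Choi, T.-Y. Lam and B. Reznick, \emph{Real zeros of positive semidefinite forms I}, Math. Z. 171 (1980), 1--26.

\bibitem{CY} R. E. Curto and S. Yoo, \emph{Concrete solution to the nonsingular quartic binary moment problem}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1412.7882.

\bibitem{dDK} P. J. di Dio and M. Kummer, \emph{The multidimensional truncated moment problem: Carath\'eodory numbers from Hilbert functions}, Math. Ann. 380 (2021); arXiv:1903.00598.

\bibitem{dDS} P. J. di Dio and K. Schm\"udgen, \emph{The multidimensional truncated moment problem: Carath\'eodory numbers}, J. Math. Anal. Appl. 461 (2018); arXiv:1703.01494.

\bibitem{EHIZ} H. El Azhar, A. Harrat, K. Idrissi and E. H. Zerouali, \emph{The quintic complex moment problem}, arXiv:1901.00217.

\bibitem{GG} D. L. Gon\c{c}alves and J. Guaschi, \emph{Fixed points of $n$-valued maps, the fixed point property and the case of surfaces: a braid approach}, Indag. Math. 29 (2018).

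\bibitem{Ki} D. P. Kimsey, \emph{The cubic complex moment problem}, Integral Equations Operator Theory 80 (2014), 353--378.

\bibitem{Ku} A. Kunert, \emph{Facial structure of cones of nonnegative forms}, Ph.D. thesis, Universit\"at Konstanz, 2014.

\bibitem{Mo} H. M. M\"oller, \emph{Kubaturformeln mit minimaler Knotenzahl}, Numer. Math. 25 (1976), 185--200.

\bibitem{Pe} I. Petrowsky, \emph{On the topology of real plane algebraic curves}, Ann. of Math. 39 (1938), 189--209.

\bibitem{Re} B. Reznick, \emph{Sums of even powers of real linear forms}, Mem. Amer. Math. Soc. 96 (1992), no. 463.

\bibitem{RS} C. Riener and M. Schweighofer, \emph{Optimization approaches to quadrature: new characterizations of Gaussian quadrature on the line and quadrature with few nodes on plane algebraic curves, on the plane and in higher dimensions}, J. Complexity 45 (2018); arXiv:1607.08404.

\end{thebibliography}

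\end{document}
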